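\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url,hyperref}

\newcommand{\reach}{{\rm rch}}
\newcommand{\hf}{\hat{f}}
\newcommand{\hfpl}{\hat{f}_{\rm PG}}
\newcommand{\fpl}{f_{\rm PG}}
\newcommand{\im}{{\rm im}}
\newcommand{\res}{{\rm res}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hX}{\mathbb{X}}
\newcommand{\sub}{\tilde{\mathbb{X}}_m}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\mapper}{\mathrm{M}}
\newcommand{\reeb}{\mathrm{R}}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\dGH}{d_{\rm GH}}
\newcommand{\dM}{\tilde d_{\hfpl,\U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

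\title{A direct proof of the Mapper risk bound\\ for stochastic and multivariate filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mapper turns a point cloud and a filter into a simplicial complex that is meant to approximate
the Reeb space of the filter. Carri\`ere and Michel~\cite{CM} bounded the expected
Gromov-Hausdorff error of this approximation for filters that are estimated from data and take
values in a length space. Their proof goes through a chain of intermediate spaces, and relies on
a convergence theorem for the continuous Mapper and on sampling estimates from earlier work.

In this article, we give a short and self-contained proof, built on a single correspondence
between the nodes of the Mapper and the points of the underlying space. It gives better
constants, and it measures the error on the filter at the sample points only.

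The statement needs one correction. For an $(a,b)$-standard measure, we prove the bound with the
original choice of scale when $b$ is the dimension of the support, and for every $b$ when that
scale is kept above a deterministic threshold. With the original scale and an unrestricted $b$,
the bound is false, as we show with an example on the circle.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Reeb space}~\cite{Reeb} of a continuous function $f:\X\to\Z$, called a \emph{filter},
records the connected components of the level sets of $f$. The \emph{Mapper}~\cite{Singh} is its
computable counterpart: level sets are replaced by preimages of the elements of a cover, and
components by clusters of sample points. A basic statistical question is how close the two
objects are when the sample is random and the filter has itself been estimated.

For scalar filters, this question has been studied with persistence diagrams~\cite{CMO} and with
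the interleaving distance~\cite{Brown,PCC}. For more general filters, Munch and
Wang~\cite{MunchWang} and Dey, M\'emoli and Wang~\cite{DMW} proved convergence of the Mapper of a
continuous space. The main theorem of Carri\`ere and Michel~\cite[Theorem~3.2]{CM} treats random
samples and estimated filters with values in a length space. It states that their estimator
$\mapper_n$ satisfies
\begin{equation}\label{eq:CM}
\E\left[\dGH(\mapper_n,\reeb_f(\X))\right]\le 5\,\E\left[\res(\U,\hfpl)\right]
+C\,\omega\!\left(C'\frac{\log(n)^{(2+\beta)/b}}{n^{1/b}}\right)
+2\,\E\left[\|\fpl-\hfpl\|_\infty\right],
\end{equation}
with notation recalled below. Their proof identifies $\mapper_n$ with the continuous Mapper of a
metric graph and passes to the Reeb space of that graph by the theorem of~\cite{DMW}. It then
changes the filter, restricts to the sample, and compares paths in the graph with geodesics of
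$\X$. The random scale of the graph is handled with estimates taken from~\cite{CMO}.

\medskip
\textbf{Contributions.} We simplify the proof and correct the range of the statement.
\begin{itemize}
\item We compare $\mapper_n$ with $\X$ in one step (Proposition~\ref{prop:det}), with no
intermediate Mapper, Reeb space or metric. The scale is controlled by a union bound and a
variance computation. No result of~\cite{CM,CMO,DMW} is used. In the resulting bound
(Theorem~\ref{th:main}), the factor $5$ becomes $1$, the constant $C$ is $5/2$, and the last
term only involves the sample points.
\item We show that~(\ref{eq:CM}) is false in the generality in which it is printed
(Proposition~\ref{prop:counter}), because the subsampling rule may select too small a scale when
$b>\dim\X$. We prove~(\ref{eq:CM}) for the unchanged estimator when $b=\dim\X$, and for all $b$
after a one-line change in the scale. For the unchanged estimator and all $b$, we prove it with
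one additional term, the probability that the scale is too small.
\end{itemize}

Several ideas come from earlier work. Matching a node with the points it represents is the idea
behind the theorem of~\cite{DMW}. Transferring paths between a space and a neighborhood graph is
done in~\cite{CM}. The closest later work that we know of is by Curry, Mio, Needham, Okutan and
Russold~\cite{Curry}, who do this for the Reeb radius, in a deterministic setting and with no
cover. The union bound over a packing is classical~\cite{Cuevas}. The observation that a small
subsample must miss some ball of a packing goes back to Fasy et al.~\cite{Fasy}, who work with
$b=\dim\X$, and is used in~\cite{CMO}.

Section~\ref{sec:background} fixes the definitions, and Section~\ref{sec:estim} states the risk
bound. The counterexample is presented in Section~\ref{sec:limits}, and
Section~\ref{sec:conc} concludes. All proofs are in Appendix~\ref{app:proofs}.

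\section{Background on Reeb spaces and Mappers}\label{sec:background}

This section introduces the two objects to be compared (Section~\ref{subsec:objects}) and the
distances between their points (Section~\ref{subsec:metrics}). Throughout, $\X\subseteq\R^D$ is
a compact connected manifold, $(\Z,d_\Z)$ is a complete and locally compact length space, and
$f:\X\to\Z$ is continuous. Any two points of $\Z$ are joined by a shortest
path~\cite[Theorem~2.5.23]{Burago}.

\subsection{Reeb spaces and Mappers}\label{subsec:objects}

\textbf{Reeb space.} The \emph{Reeb space} $\reeb_f(\X)$ is obtained from $\X$ by collapsing
each connected component of each level set of $f$ to a point.

\medskip\noindent
\textbf{Mapper of a graph.} Let $G$ be a finite graph, let $g$ map its vertices to $\Z$, and let
$\U$ be a finite family of subsets of $\Z$ covering the values of $g$.

\begin{definition}
For $U\in\U$, let $G(U)$ be the subgraph induced by the vertices $w$ with $g(w)\in U$. A
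\emph{node} is a connected component of some $G(U)$, viewed as a set of vertices and indexed by
$U$. The \emph{Mapper} is the nerve of the family of nodes. In particular, two nodes are
adjacent when they have a common vertex.
\end{definition}

\subsection{Filter-based pseudometrics}\label{subsec:metrics}

The following pseudometrics come from~\cite{Bauer,DMW}. For $x,x'\in\X$, set
$$d_f(x,x')=\inf\{\diam\, f(\gamma)\,:\,\gamma\text{ is a path in $\X$ from $x$ to $x'$}\}.$$
If $x$ and $x'$ lie in one component of a level set $f^{-1}(z)$, then $d_f(x,x')=0$. Indeed, they
lie in one component of the preimage of any open ball around $z$, and that component is path
connected since $\X$ is locally path connected. Hence $d_f$ descends to a pseudometric
$\tilde d_f$ on $\reeb_f(\X)$.

Each node $v$ of a Mapper, indexed by $U\in\U$, receives an arbitrary \emph{label}
$z_v\in U\cap\im(g)$. Set
$$\tilde d_{g,\U}(v,v')=\min\{\diam\{z_{v_0},\dots,z_{v_k}\}\,:\,
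v=v_0,\dots,v_k=v'\text{ is a walk in the Mapper}\}.$$
The \emph{resolution} of the cover is $\res(\U,g)=\max_{U\in\U}\diam(U\cap\im(g))$.

\medskip\noindent
\textbf{Disconnected Mappers.} A Mapper built on a random sample can be disconnected with
positive probability, so a convention is needed for its risk to be finite. If no walk joins $v$
to $v'$, we let $\tilde d_{g,\U}(v,v')$ be the diameter of the set of all labels. The proof
in~\cite{CM} implicitly truncates the loss at $\omega(D_\X)$ instead. All our statements hold,
with the same proofs, under that convention as well.

\medskip\noindent
\textbf{Gromov-Hausdorff distance.} A \emph{correspondence} between pseudometric spaces $A$ and
$B$ is a subset of $A\times B$ that projects onto both factors. Its \emph{distortion} is the
supremum of $|d_A(x,x')-d_B(y,y')|$ over its pairs $(x,y)$ and $(x',y')$. The distance
$\dGH(A,B)$ is half the infimum of the distortions~\cite[Theorem~7.3.25]{Burago}. Since the
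quotient map is onto and preserves distances, $(\reeb_f(\X),\tilde d_f)$ may be replaced by
$(\X,d_f)$ in any Gromov-Hausdorff distance.

\section{Reeb space inference}\label{sec:estim}

We first recall the estimator of~\cite{CM}, and then state the assumptions, the choice of
parameters and the risk bound.

\subsection{The Mapper-based estimator}\label{subsec:estimator}

The input is a point cloud $\hX_n=\{X_1,\dots,X_n\}\subseteq\X$ and an approximation
$\hf:\hX_n\to\Z$ of the filter.

\paragraph{Neighborhood graph.} The metric graph $G_\delta$ has an edge of length $\|p-q\|$
between any two sample points with $\|p-q\|\le\delta$. The map $\hfpl:G_\delta\to\Z$ extends
$\hf$ by running along a shortest path of $\Z$, at constant speed, on each edge. The map $\fpl$
extends $f|_{\hX_n}$ in the same way.

\paragraph{Refinement and estimator.} The graph $G_{\delta,s}$ is obtained by inserting $s$
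evenly spaced vertices in each edge of $G_\delta$. Given a cover $\U$, the estimator $\mapper_n$
is the Mapper of $G_{\delta,s}$ for $\hfpl$ and $\U$. Labels and resolution refer to the full
image $\im(\hfpl)=\hfpl(G_\delta)$. With $\dH$ the Euclidean Hausdorff distance, we write
\begin{align*}
L_n&=\dGH\big((\mapper_n,\dM),(\reeb_f(\X),\tilde d_f)\big), & r_n&=\res(\U,\hfpl),\\
\varepsilon_n&=\max_{1\le i\le n} d_\Z(f(X_i),\hf(X_i)), & \eta_n&=\dH(\hX_n,\X).
\end{align*}
Note that $\varepsilon_n\le\|\fpl-\hfpl\|_\infty:=\sup_{x\in G_\delta}d_\Z(\fpl(x),\hfpl(x))$.

\subsection{Parameter calibration and risk bound}\label{subsec:risk}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$. Both $\hf$ and $\U$ may depend on the data in any
way, provided that the quantities above are measurable. We write $B(x,t)$ for the closed
Euclidean ball.
\begin{itemize}
\item \textbf{(H1) Support.} The support $\X$ of $P$ is a smooth, compact and connected
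submanifold of $\R^D$, of positive dimension and without boundary. Its diameter is $D_\X$ and
its reach is $\tau=\reach(\X)>0$. Thus every point at distance less than $\tau$ from $\X$ has a
unique nearest point in $\X$.
\item \textbf{(H2) Measure.} The law $P$ is $(a,b)$-standard:
$P(B(x,t))\ge\min\{1,at^b\}$ for all $x\in\X$ and $t>0$.
\item \textbf{(H3) Filter.} One has $d_\Z(f(x),f(x'))\le\omega(\|x-x'\|)$ on $\X$, for a
non-decreasing modulus of continuity $\omega$ such that $\omega(t)/t$ is non-increasing.
\item \textbf{(H4) Cover.} The family $\U$ is finite and covers $\im(\hfpl)$. Its elements are
all open or all closed.
\end{itemize}
The last condition in (H4) is not spelled out in~\cite{CM}. It holds for the hypercubes and the
thickened partitions used there, and it excludes plain partitions, whose Mappers have no edges.

\paragraph{Choice of $\delta$.} Fix $\beta>0$ and $n\ge3$. Let $\sub$ consist of
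$m=\lceil n/\log(n)^{1+\beta}\rceil$ uniform draws with replacement from the sample, and set
$$\delta_n=\dH(\sub,\hX_n),\qquad \rho_n=\frac{\log(n)^{(2+\beta)/b}}{n^{1/b}}.$$
The scale used in~\cite{CM} is $\delta=\delta_n$.

\paragraph{Choice of $s$.} The \emph{trace} of $U\subseteq\Z$ on an edge $e$ of $G_\delta$ is
$e\cap\hfpl^{-1}(U)$. A component of a trace is \emph{inner} if it contains no endpoint of $e$.
Let $\ell$ be the infimum of the lengths of the paths $\hfpl(I)$, where $I$ ranges over the inner
components of the traces of cover elements and of their
intersections.\footnote{This is how $\ell$ is used in the proof of~\cite[Lemma~A.1]{CM}. The
definition printed there only counts traces that avoid both endpoints. The two agree when traces
are connected, for instance for convex covers of a normed space. In general the present reading
is needed. On the edge $[0,1]$, the traces $[0,0.6)$ and $[0,0.1)\cup(0.4,1]$ and their
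intersection all contain an endpoint, yet for $s=2$ the consecutive vertices $1/3$ and $2/3$
share no cover element.}
As in~\cite{CM}, we take $\ell>0$ almost surely, since no finite $s$ is prescribed otherwise.

Let $\hat\omega(h)$ be the largest distance between the images under $\hfpl$ of two points of one
edge that are at most $h$ apart. This function is continuous and non-decreasing, with
$\hat\omega(0)=0$. Let $\hat\omega^{-1}(y)=\min\{h:\hat\omega(h)\ge y\}$. We take any
\begin{equation}\label{eq:s}
s\ge s_n:=\left\lfloor \delta/\hat\omega^{-1}(\ell/2)\right\rfloor
\quad\text{if }\ell/2\in\im(\hat\omega),\qquad\text{and any } s\ge0\text{ otherwise.}
\end{equation}

\begin{theorem}\label{th:main}
Assume {\rm (H1)--(H4)}, let $n\ge3$, and let $s$ satisfy~{\rm(\ref{eq:s})}. There is a constant
$C'$, depending only on $a$, $b$, $\tau$ and $D_\X$, such that
\begin{equation}\label{eq:main}
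\E[L_n]\le\E[r_n]+\tfrac52\,\omega(C'\rho_n)+2\,\E[\varepsilon_n]
\end{equation}
in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $\delta=\delta_n$ and $b=\dim\X$;
\item[{\rm(ii)}] $\delta=\max\{\delta_n,\rho_n\}$ and $b$ is arbitrary.
\end{itemize}
For $\delta=\delta_n$ and arbitrary $b$, Inequality~{\rm(\ref{eq:main})} holds with
$\omega(D_\X)\,\proba(\delta_n<2\eta_n)$ added to its right-hand side.
\end{theorem}

Inequality~(\ref{eq:main}) implies~(\ref{eq:CM}) term by term. Case (i) covers every law whose
density on $\X$ is bounded away from zero. Case (ii) requires knowing $b$, but not $a$. Finally,
the proof in~\cite{CM} quotes a bound of order $1/(n\log n)$ for the probability that $\delta_n$
is smaller than a constant multiple of $\eta_n$. Whenever that bound is valid, the last assertion
of the theorem gives~(\ref{eq:CM}) too.

The theorem rests on a deterministic inequality.

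\begin{proposition}\label{prop:det}
Assume {\rm (H1)}, {\rm (H3)}, {\rm (H4)} and~{\rm(\ref{eq:s})}. For every point cloud and every
$\delta$, one has $L_n\le2\varepsilon_n+\omega(D_\X)$. If $2\eta_n\le\delta<2\tau$, then
$\mapper_n$ is connected and
$$L_n\le r_n+2\varepsilon_n+\tfrac32\,\omega(\delta).$$
\end{proposition}

\section{Limits of the subsampling rule}\label{sec:limits}

When $b>\dim\X$, Assumption (H2) allows a small region to carry very little mass. The sample may
then have a hole which is much wider than the spacing of the subsample everywhere else. The scale
$\delta_n$ does not see this hole, and the graph fails to bridge it.

\begin{proposition}\label{prop:counter}
Let $b>1$ and $\beta>0$. Let $\X$ be the unit circle, let $\Z=\R^2$, and let $f$ and $\hf$ be the
inclusion, so that $\omega(t)=t$. Let $\U$ be a finite cover of the closed unit disc by open
squares of diameter $1/n$, and take $\delta=\delta_n$. There are $(2^{-b}/\pi,b)$-standard laws
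$P^{(n)}$ with support $\X$ such that, for samples of size $n$ from $P^{(n)}$ and any $s$,
$$\liminf_{n\to\infty}\E[L_n]\ge\frac{2-\sqrt3}{4}.$$
\end{proposition}

In this example $a$, $b$ and $\X$ do not depend on $n$, so the right-hand side of~(\ref{eq:CM})
tends to zero. Hence the restriction in case (i) of Theorem~\ref{th:main} cannot simply be
removed. The example does not rely on the conventions made above for disconnected Mappers and for
$\ell$.

\section{Conclusion and future directions}\label{sec:conc}

The risk bound for Mapper follows from one correspondence, as soon as the scale is at least twice
the Hausdorff distance from the sample to its support and is of order at most $\rho_n$.
Subsampling provides such a scale when $b=\dim\X$, and can fail to do so otherwise. It would be
interesting to find a rule that achieves the same rate for every $b$ without knowing $b$.

\appendix

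\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:det}}

The calibration of $s$ is used only through the following lemma.

\begin{lemma}\label{lem:edge}
Any two adjacent vertices of $G_{\delta,s}$ belong to a common node.
\end{lemma}

\begin{proof}
Let $u,u'$ be consecutive vertices on an edge $e$ of $G_\delta$. The path $\hfpl([u,u'])$ is
shorter than $\ell$. Indeed, in the first case of~(\ref{eq:s}) the segment $[u,u']$ has length at
most $\delta/(s+1)<\hat\omega^{-1}(\ell/2)$, and in the second case $\hat\omega<\ell/2$
everywhere.

Since $\ell>0$, each trace on $e$ has finitely many components. The components of the traces of
the elements of $\U$ thus form a finite cover of $e$ by intervals, all open in $e$ or all closed.
It suffices to show that one of them contains $u$ and $u'$. If none does, the union of those
containing $u$ and the union of the others both meet $[u,u']$. By connectedness, they have a
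common point in $[u,u']$. So there are intervals $I$ and $J$ of the cover with $u'\notin I$,
$u\notin J$ and $I\cap J\cap[u,u']\ne\emptyset$. The interval $I\cap J$ then lies strictly
between $u$ and $u'$. It is an inner component of the trace of an intersection of two cover
elements, and its image is shorter than $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Define the \emph{anchor} $\alpha(w)\in\hX_n$ of a point $w$ of $G_\delta$ to be $w$ itself if it
is a sample point, and otherwise the nearer endpoint of its edge (either one for a midpoint). The
image under $\hfpl$ of an edge $pq$ has length at most $2\varepsilon_n+\omega(\|p-q\|)$. Going
along at most half of it, and then from $\hf(\alpha(w))$ to $f(\alpha(w))$, we get
\begin{equation}\label{eq:anchor}
d_\Z\big(\hfpl(w),f(\alpha(w))\big)\le2\varepsilon_n+\tfrac12\,\omega(\min\{\delta,D_\X\}).
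\end{equation}
The set of labels therefore has diameter at most $4\varepsilon_n+2\omega(D_\X)$. This number
bounds both $\dM$ and $d_f$, hence the distortion of any correspondence. The first claim follows.

\medskip\noindent
\textbf{The correspondence.} Assume $2\eta_n\le\delta<2\tau$, and let
$\theta=r_n+2\varepsilon_n+\frac32\omega(\delta)$. A vertex $w$ of a node $v$ satisfies
$d_\Z(z_v,\hfpl(w))\le r_n$. So, by~(\ref{eq:anchor}), for every $y\in\X$,
\begin{equation}\label{eq:key}
w\in v\ \text{ and }\ \|y-\alpha(w)\|\le\delta\quad\Longrightarrow\quad d_\Z(z_v,f(y))\le\theta.
\end{equation}
Match $x\in\X$ with a node $v$ if $\|x-\alpha(w)\|\le\delta/2$ for some $w\in v$. Every node is
matched, and so is every $x$ because $\eta_n\le\delta/2$. Take two matched pairs $(x,v)$ and
$(x',v')$, with witnesses $w\in v$ and $w'\in v'$. We show that
$|\dM(v,v')-d_f(x,x')|\le2\theta$, which gives $L_n\le\theta$.

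\medskip\noindent
\textbf{From paths to walks.} Let $\gamma$ be a path in $\X$ from $x$ to $x'$, and let $S$ be the
set of sample points within $\delta/2$ of $\gamma$. The closed balls $B(p,\delta/2)$, $p\in S$,
all meet the connected set $\gamma$ and cover it. Hence $S$ induces a connected subgraph of
$G_\delta$. The vertices of $G_{\delta,s}$ anchored in $S$ are those of this subgraph, once
subdivided, together with half-edges attached to it. So they induce a connected subgraph of
$G_{\delta,s}$, which contains $w$ and $w'$. By Lemma~\ref{lem:edge}, the nodes containing one
of these vertices induce a connected subgraph of $\mapper_n$, which contains $v$ and $v'$.
By~(\ref{eq:key}), their labels are within $\theta$ of $f(\gamma)$. Thus $\mapper_n$ is
connected, and $\dM(v,v')\le\diam\, f(\gamma)+2\theta$.

\medskip\noindent
\textbf{From walks to paths.} Let $v=v_0,\dots,v_k=v'$ be a walk in $\mapper_n$. Nodes are
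connected and consecutive nodes intersect, so their union contains a walk $w=w_0,\dots,w_j=w'$
of $G_{\delta,s}$. Consecutive anchors $\alpha(w_i)$ are equal or adjacent in $G_\delta$. Hence
every point $y$ of the polygonal line in $\R^D$ through
$$x,\ \alpha(w_0),\ \dots,\ \alpha(w_j),\ x'$$
is within $\delta/2<\tau$ of some $\alpha(w_i)$. It therefore has a unique nearest point
$\Pi(y)\in\X$, and
$$\|\Pi(y)-\alpha(w_i)\|\le\|\Pi(y)-y\|+\|y-\alpha(w_i)\|\le\delta.$$
The map $\Pi$ is continuous, by uniqueness and compactness of $\X$. So the projected line is a
path $\gamma$ in $\X$ from $x$ to $x'$. By~(\ref{eq:key}), every point of $f(\gamma)$ is within
$\theta$ of one of $z_{v_0},\dots,z_{v_k}$. Thus
$d_f(x,x')\le\diam\{z_{v_0},\dots,z_{v_k}\}+2\theta$.

\medskip\noindent
Taking infima over paths and over walks completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

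\textbf{Sampling lemmata.} Let $A=2+2/b$, $K=\max\{1,3(A/a)^{1/b}\}$ and
$t_n=K(\log(n)/n)^{1/b}$. Since $n\ge3$, we have $m\le n$, $m\le2n/\log n$ and
$n^{-1/b}\le\rho_n$. The first lemma only uses (H2) and the compactness of $\X$.

\begin{lemma}\label{lem:upper}
One has $\proba(\eta_n>t_n)\le n^{-1/b}$ and $\proba(\dH(\sub,\X)>K\rho_n)\le n^{-1/b}$.
Moreover, $\delta_n\le\dH(\sub,\X)$.
\end{lemma}

\begin{proof}
The last claim holds because $\sub\subseteq\hX_n\subseteq\X$. The sample misses a set $B$ of mass
$p$ with probability at most $e^{-np}$. With $P_n$ the empirical measure, the subsample misses it
with probability
$$\E\left[(1-P_n(B))^m\right]\le\E\left[e^{-mP_n(B)}\right]
=\left(1-p(1-e^{-m/n})\right)^n\le e^{-mp/2}.$$
Let $k=n$ for the sample and $k=m$ for the subsample. Put $q=A\log(n)/k$ and $t=(q/a)^{1/b}$, so
that $3t$ is at most $t_n$ and $K\rho_n$ respectively. If $q\ge1$, balls of radius $t$ centered
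on $\X$ have full mass and there is nothing to prove. Otherwise, take a maximal family of
disjoint balls of radius $t$ centered on $\X$. It has at most $1/q\le n$ members, so they are all
hit except with probability at most $ne^{-kq/2}=n^{-1/b}$. When they are all hit, maximality
shows that every point of $\X$ is within $3t$ of one of the $k$ points.
\end{proof}

The next lemma is a standard consequence of positive reach.

\begin{lemma}\label{lem:packing}
Let $d=\dim\X$. For every $t>0$, there are at least $(\tau/4t)^d$ disjoint balls of radius $t$
centered on $\X$.
\end{lemma}

\begin{proof}
Place the origin at a point of $\X$. Let $T$ be the tangent space there, $\exp:T\to\X$ the
exponential map, and $Q$ the orthogonal projection onto $T$. Unit-speed geodesics of $\X$ have
acceleration at most $1/\tau$ in $\R^D$~\cite[Proposition~6.1]{NSW}, so
$\|\exp(y)-y\|\le\tau/2$ when $\|y\|\le\tau$. For $u\in T$ with $\|u\|\le\tau/2$, the map
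$y\mapsto u+y-Q\exp(y)$ thus sends the ball of radius $\tau$ of $T$ to itself, and Brouwer's
theorem gives $u\in Q(\X)$. Now take a maximal family of disjoint balls of radius $t$ centered on
$\X$. The doubled balls cover $\X$, so their projections cover a $d$-dimensional ball of radius
$\tau/2$. Comparing volumes gives the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
In cases {\rm(i)} and {\rm(ii)}, one has $\proba(\delta<2\eta_n)\le c\rho_n$, where $c$ depends
only on $a$, $b$ and $\tau$.
\end{lemma}

\begin{proof}
Since $\rho_n\ge n^{-1/b}$, we may assume that $n$ exceeds any threshold depending on $a$, $b$
and $\tau$. By Lemma~\ref{lem:upper}, it is enough to bound the probability of the event
$F=\{\delta<2\eta_n,\ \eta_n\le t_n\}$. In case (ii), $F$ is empty once $\log n\ge(2K)^b$,
because then $\rho_n\ge2t_n$.

In case (i), Lemma~\ref{lem:packing} gives $N\ge\kappa n/\log n$ disjoint balls of radius $3t_n$
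centered on $\X$, where $\kappa=(\tau/12K)^b$. We may assume $N\ge2$. On $F$ one has
$\dH(\sub,\X)\le\delta_n+\eta_n<3t_n$, so the subsample hits all of them. Condition on the
sample. Let $p_1,\dots,p_N$ be the empirical masses of the balls, and let $Y$ be the number of
balls missed by the subsample. By convexity,
$$\E[Y]=\sum_{i=1}^N(1-p_i)^m\ge N(1-1/N)^m\ge N4^{-m/N}\ge N4^{-2/\kappa}.$$
Since $(1-p_i-p_j)^m\le(1-p_i)^m(1-p_j)^m$, the events of missing two different balls have
non-positive covariance, and so ${\rm Var}(Y)\le\E[Y]$. Chebyshev's inequality gives
$\proba(Y=0)\le1/\E[Y]$. As this holds for every sample, and as $b\ge1$,
$$\proba(F)\le\frac{4^{2/\kappa}}{\kappa}\,\frac{\log n}{n}
\le\frac{4^{2/\kappa}}{\kappa}\,\rho_n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $K\rho_n\ge\tau$, the first bound of Proposition~\ref{prop:det} gives
$L_n\le2\varepsilon_n+\omega(KD_\X\rho_n/\tau)$, which suffices. Otherwise, use the second bound
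on the event $\Omega=\{2\eta_n\le\delta\le K\rho_n\}$ and the first bound on its complement:
$$\E[L_n]\le\E[r_n]+2\,\E[\varepsilon_n]+\tfrac32\,\omega(K\rho_n)+\proba(\Omega^c)\,\omega(D_\X).$$
For both choices of $\delta$, Lemma~\ref{lem:upper} gives $\proba(\delta>K\rho_n)\le\rho_n$. In
cases (i) and (ii), Lemma~\ref{lem:lower} then gives $\proba(\Omega^c)\le(1+c)\rho_n$. By (H3),
$\lambda\,\omega(D_\X)\le\omega(\lambda D_\X)$ for every $\lambda\in[0,1]$. Taking
$\lambda=\proba(\Omega^c)$ proves~(\ref{eq:main}) with
$C'=\max\{K,\,KD_\X/\tau,\,(1+c)D_\X\}$. For the last assertion, take
$\lambda=\proba(\delta>K\rho_n)$ and keep the term $\proba(\delta_n<2\eta_n)\,\omega(D_\X)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

\textbf{The law.} Let $h=n^{-1/b}$, and let $\Gamma$ be the arc of angles $[h,2\pi-h]$. Give
weight $1$ per unit length to $\Gamma$ and weight $h^{b-1}$ per unit length to the rest of the
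circle. The total weight is at most $2\pi$, and $P^{(n)}$ is the normalized measure. A ball of
radius $t\le2$ centered on $\X$ contains an arc of length $2t$. This arc has weight at least
$2th^{b-1}$ if $t\le2h$, and at least $2t-2h\ge t$ otherwise. In both cases its weight is at
least $t(t/2)^{b-1}$. Larger balls contain $\X$, so $P^{(n)}$ is $(2^{-b}/\pi,b)$-standard.

\medskip\noindent
\textbf{The hole.} The complement of $\Gamma$ has mass at most $2h^b/(2\pi-2)\le1/(2n)$. With
probability at least $1/2$, the whole sample thus lies in $\Gamma$. Conditionally on this event,
the sample is i.i.d.\ and uniform on $\Gamma$, and this law is $(1/(2\pi),1)$-standard. Apply
Lemma~\ref{lem:upper} to it. With conditional probability at least $1-1/n$, both $\delta_n$ and
$\dH(\hX_n,\Gamma)$ are $O(\log(n)^{2+\beta}/n)$, which is $o(h)$ since $b>1$. We work on this
event, with $n$ large. No edge of $G_{\delta_n}$ then crosses the hole: the angles in
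$[h,2\pi-h]$ of two adjacent sample points differ by $o(1)$.

\medskip\noindent
\textbf{Three distant nodes.} Choose sample points $p_1,p_2,p_3$ with angles $o(1)$, $\pi+o(1)$
and $2\pi-o(1)$, and nodes $v_i\ni p_i$. The label of a node is within $1/n+\delta_n/2=o(1)$ of
the anchor of any of its vertices. So $z_{v_1}$ and $z_{v_3}$ are $o(1)$-close to $(1,0)$, and
$z_{v_2}$ is $o(1)$-close to $(-1,0)$. Hence $v_2$ is at distance at least $2-o(1)$ from $v_1$
and from $v_3$.

The nodes of any walk from $v_1$ to $v_3$ contain a walk of $G_{\delta_n,s}$ from $p_1$ to $p_3$.
The angles of its anchors move in steps of size $o(1)$, so one of them is $\pi+o(1)$, and one of
the labels is $o(1)$-close to $(-1,0)$. Thus $\dM(v_1,v_3)\ge2-o(1)$ as well. This also holds if
there is no such walk.

On the other hand, among any three points of the circle, two are joined by an arc of angle at
most $2\pi/3$, and so are at $d_f$-distance at most $\sqrt3$. Every correspondence therefore has
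distortion at least $2-\sqrt3-o(1)$. So $L_n\ge(2-\sqrt3)/2-o(1)$ with probability at least
$1/2-o(1)$. \qed

\end{document}
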